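# Send the index modulo M: a short proof of the Villard–Piantanida theorem on secure multiterminal source coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the full Villard–Piantanida inner bound for lossy source coding with a helper and an eavesdropper. Each encoder runs ordinary rejection sampling and sends the accepted index modulo an integer. One lemma, proved from the weak law of large numbers and the mean of a geometric variable, shows that the index can be recovered. Three uses of the lemma give the rates, and a fourth gives the equivocation. We also give short proofs of the other three theorems of their paper.

## 1. Introduction

### 1.1 The theorem

Alphabets are finite and logarithms are to base 2. Bold letters denote blocks of length $n$, and $p(\mathbf y|\mathbf x)=\prod_i p(y_i|x_i)$. Conditional laws given null events are chosen arbitrarily. We write $Y-X-Z$ for a Markov chain.

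Let $(A_i,C_i,E_i)$ be i.i.d. with law $p(a,c,e)$. Let $d:\mathcal A^2\to[0,d_{\max}]$ be a distortion measure, extended to blocks by averaging. A code consists of three deterministic maps: Alice sends $J=f_A(\mathbf A)$, Charlie sends $K=f_C(\mathbf C)$, and Bob outputs $g(J,K)\in\mathcal A^n$. Eve knows the code and sees $(J,\mathbf E)$.

A tuple $(R_A,R_C,D,\Delta)$ is *achievable* if, for every $\varepsilon>0$, there is a code in which $J$ and $K$ take at most $2^{n(R_A+\varepsilon)}$ and $2^{n(R_C+\varepsilon)}$ values, and

$$\mathbb E\,d(\mathbf A,g(J,K))\le D+\varepsilon,\qquad H(\mathbf A|J,\mathbf E)\ge n(\Delta-\varepsilon).$$

We allow $\Delta<0$, in which case the last condition is vacuous.

**Theorem 1** (Villard and Piantanida [1, Theorem 1]). *Let $(U,V,W,A,C,E)$ have law $p(u|v)p(v|a)p(w|c)p(a,c,e)$, and let $\hat A:\mathcal V\times\mathcal W\to\mathcal A$. Every tuple satisfying*

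$$
\begin{aligned}
R_A&\ge I(V;A|W), &&(1)\\
R_C&\ge I(W;C|V), &&(2)\\
R_A+R_C&\ge I(VW;AC), &&(3)\\
D&\ge \mathbb E\,d(A,\hat A(V,W)), &&(4)\\
\Delta&\le H(A|VW)+I(A;W|U)-I(A;E|U), &&(5)\\
\Delta-R_C&\le H(A|V)-I(A;E|U)-I(W;C|V) &&(6)
\end{aligned}
$$

*is achievable. So is every convex combination of such tuples, over all choices of $U,V,W,\hat A$.*

### 1.2 Previous proofs

The only detailed proof of the full theorem that I know is the original [1, Appendix B]. It uses strong typicality, a superposition codebook, three binnings and a joint decoder. The joint typicality of the two encoders' codewords rests on the Markov lemma. The equivocation needs a separate lemma, and the proof ends with Fourier–Motzkin elimination on fifteen constraints. The same paper sketches a second route, by time-sharing among three decoding orders, which relies on the same coding and equivocation arguments.

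Later work treats variants in which Bob's side information is uncoded:

- Chia and Kittichokechai [2] use typicality and dedicated entropy lemmas.
- Günlü, Schaefer, Boche and Poor [3] use the output statistics of random binning [4]. Their leakage bound invokes six decodability cases.
- Song, Cuff and Poor [5] use a likelihood encoder and soft covering, for a distortion-based secrecy criterion.

Without secrecy, the shortest proofs I know of the Wyner–Ziv and Berger–Tung bounds are those of Li and Anantharam [6]. They rest on the Poisson matching lemma; Liu and Li [7] extend the method to general networks.

### 1.3 What is new, and what is borrowed

The contribution is the proof in Sections 2 and 3. It makes two simplifications.

1. **A message is a residue of a rejection-sampling index.** There are no codebook sizes to choose and no random hash functions. The mean of a geometric variable replaces the covering, packing, soft-covering and matching lemmas.
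2. **The same index serves every modulus and every side information.** Reducing it by a second modulus bounds the leakage to Eve in two lines. No separate equivocation lemma is needed. Secrecy and reliability are controlled by a single bad event, so one averaging step gives a deterministic code.

Beyond basic properties of entropy, we use only Fano's inequality and the weak law of large numbers.

Several ideas are borrowed. The shared table and the decoder's enlarged acceptance region come from Braverman and Rao [8], who identify the sample by random hashing; see also [9, 10]. The rate in our lemma is the known rate for that task. Sampling auxiliaries exactly and then fixing the shared randomness follows [6, 11]. Applying Fano's inequality to a fictitious decoder goes back to Wyner [12]. The three decoding orders are those of the sketch in [1].

## 2. The lemma

Let $Y-X-Z$, and let $(\mathbf X,\mathbf Z)$ consist of $n$ independent copies of $(X,Z)$. A *table* is an i.i.d. sequence of entries $(\mathbf y_j,t_j)_{j\ge1}$, uniform on $\mathcal Y^n\times[0,1]$ and independent of $(\mathbf X,\mathbf Z)$. Entry $j$ is *accepted* if $t_j<p(\mathbf y_j|\mathbf X)$. To *sample $\mathbf Y$ from $\mathbf X$*, let $N$ be the index of the first accepted entry and put $\mathbf Y=\mathbf y_N$.

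Write $\alpha=|\mathcal Y|^{-n}$. Given $(\mathbf X,\mathbf Z)$, an entry is accepted and has value $\mathbf y$ with probability $\alpha\,p(\mathbf y|\mathbf X)$. So, conditionally, $N$ is geometric with mean $1/\alpha$ and $\mathbf Y$ has law $p(\cdot|\mathbf X)$. In particular,

$$(\mathbf X,\mathbf Y,\mathbf Z)\text{ consists of $n$ independent copies of }(X,Y,Z).\tag{7}$$

**Lemma.** *Fix $\delta>0$. Let $\rho=I(X;Y|Z)$ and $M=\lceil2^{n(\rho+2\delta)}\rceil$. A decoder that knows the table, $\mathbf Z$ and $N\bmod M$ can recover $N$ with probability tending to 1 as $n\to\infty$.*

*Proof.* If $\alpha=1$ then $N=1$ almost surely, so assume $\alpha<1$. Put $L=2^{n(\rho+\delta)}$, and call entry $j$ *plausible* if $t_j<L\,p(\mathbf y_j|\mathbf Z)$. The decoder outputs the first plausible index congruent to $N$ modulo $M$, or 1 if there is none. It can fail in only two ways.

*Entry $N$ is not plausible.* Then $L\,p(\mathbf Y|\mathbf Z)\le t_N<p(\mathbf Y|\mathbf X)$, so

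$$\frac1n\sum_{i=1}^n\log\frac{p(Y_i|X_i)}{p(Y_i|Z_i)}>\rho+\delta .$$

By (7), the summands are i.i.d. with mean $H(Y|Z)-H(Y|X)=\rho$. The probability of this event therefore tends to 0.

*An earlier entry with the same residue is plausible.* Condition on $(\mathbf X,\mathbf Z)$. An entry is plausible with probability at most $\alpha\sum_{\mathbf y}L\,p(\mathbf y|\mathbf Z)=\alpha L$. Given also $N$, each earlier entry is conditioned only on not being accepted, so it is plausible with probability at most $\alpha L/(1-\alpha)$. At most $(N-1)/M$ earlier indices are congruent to $N$. The event thus has probability at most

$$\frac{\mathbb E[N-1]}{M}\cdot\frac{\alpha L}{1-\alpha}=\frac LM\le2^{-n\delta}.\qquad\blacksquare$$

## 3. Proof of Theorem 1

Fix $\delta>0$ and write $D_0=\mathbb E\,d(A,\hat A(V,W))$.

**Step 1: the code.** Take three independent tables, independent of the sources. Alice samples $\mathbf U$ from $\mathbf A$, and then $\mathbf V$ from $(\mathbf A,\mathbf U)$. Charlie samples $\mathbf W$ from $\mathbf C$. Call the indices $N_U,N_V,N_W$. The law in the theorem factors as

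$$p(a,c,e)\,p(u|a)\,p(v|a,u)\,p(w|c).\tag{8}$$

By three applications of (7), the six blocks consist of $n$ independent copies of $(U,V,W,A,C,E)$.

Choose one of the three orderings of $U,V,W$ in which $U$ precedes $V$. For $Y\in\{U,V,W\}$, let $X$ be the variable from which $Y$ is sampled, and let $Z$ be the tuple of variables preceding $Y$. Then $Y-X-Z$ by (8). Also $(\mathbf X,\mathbf Z)$ is computed without the table of $Y$, so it is independent of that table. The lemma therefore applies, with the following values of $\rho_Y=I(X;Y|Z)$.

| $k$ | order | $\rho_U$ | $\rho_V$ | $\rho_W$ |
|---|---|---|---|---|
| 1 | $W,U,V$ | $I(A;U\mid W)$ | $I(A;V\mid UW)$ | $I(C;W)$ |
| 2 | $U,W,V$ | $I(A;U)$ | $I(A;V\mid UW)$ | $I(C;W\mid U)$ |
| 3 | $U,V,W$ | $I(A;U)$ | $I(A;V\mid U)$ | $I(C;W\mid UV)$ |

Put $M_Y=\lceil2^{n(\rho_Y+2\delta)}\rceil$ and $J_Y=N_Y\bmod M_Y$. Alice sends $J=(J_U,J_V)$ and Charlie sends $K=J_W$. Bob runs the three decoders in order, using his earlier outputs as side information. He then applies $\hat A$ letter by letter.

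Now apply the lemma a fourth time, with $(X,Y,Z)=(A,U,E)$. It gives a decoder that recovers $N_U$, and hence $J_U$, from $\mathbf E$ and

$$J'=N_U\bmod M',\qquad M'=\lceil2^{n(I(A;U|E)+2\delta)}\rceil .$$

The residue $J'$ is used only in the analysis.

**Step 2: fix the tables.** Call an outcome *bad* if one of the four decoders fails when given its true side information, or if $d(\mathbf A,\hat A(\mathbf V,\mathbf W))>D_0+\delta$. By the lemma and the law of large numbers, the probability $\eta_n$ of a bad outcome tends to 0.

Almost every choice of tables has an accepted entry for each of the finitely many inputs. Fix such a choice for which the conditional probability of a bad outcome is at most $\eta_n$. The code is now deterministic, and the law of the sources is unchanged.

**Step 3: distortion and equivocation.** Unless the outcome is bad, Bob recovers all three blocks in turn. His expected distortion is therefore at most $D_0+\delta+\eta_nd_{\max}$.

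The pair $(J',\mathbf E)$ determines $J_U$ with error probability at most $\eta_n$. By Fano's inequality,

$$
\begin{aligned}
I(\mathbf A;J|\mathbf E)\le H(J|\mathbf E)&\le H(J')+H(J_U|J',\mathbf E)+H(J_V)\\
&\le\log M'+1+\eta_n\log M_U+\log M_V .
\end{aligned}
$$

Subtracting this from $H(\mathbf A|\mathbf E)=nH(A|E)$ gives

$$\tfrac1nH(\mathbf A|J,\mathbf E)\ge H(A|UE)-\rho_V-4\delta-o(1).$$

Since $\delta$ is arbitrary, order $k$ achieves the point

$$P_k=\big(\rho_U+\rho_V,\ \rho_W,\ D_0,\ H(A|UE)-\rho_V\big),$$

with codes of every sufficiently large length.

**Step 4: time-sharing.** When codes are used on disjoint sub-blocks, their message lengths, total distortions and equivocations add, because the sub-blocks are independent. So every convex combination of points $P_k$ is achievable, even with different auxiliaries. It remains to show that each tuple satisfying (1)–(6) is no better than such a combination.

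Since $\rho_Y=H(Y|Z)-H(Y|X)$, the chain rule and (8) give, in every order,

$$\rho_U+\rho_V+\rho_W=H(UVW)-H(UVW|AC)=:s .$$

We may thus write $P_k=(s-r_k,r_k,D_0,\Delta_k)$. Conditioning reduces entropy, so $r_1\ge r_2\ge r_3$. Orders 1 and 2 have the same $\rho_V$. Orders 2 and 3 have the same $\rho_U$, and hence the same $\rho_V+\rho_W$. Therefore

$$\Delta_1=\Delta_2,\qquad \Delta_2-r_2=\Delta_3-r_3 .$$

The chain $U-V-(A,C,W)$ gives

$$s=I(VW;AC),\qquad s-r_1=I(V;A|W),\qquad r_3=I(W;C|V),$$

$$\Delta_2=H(A|UE)-H(A|UW)+H(A|VW),\qquad \Delta_3=H(A|UE)-H(A|U)+H(A|V).$$

So (1)–(6) say exactly that

$$R_A\ge s-r_1,\quad R_C\ge r_3,\quad R_A+R_C\ge s,\quad D\ge D_0,\quad \Delta\le\Delta_2,\quad \Delta-R_C\le\Delta_3-r_3 .$$

Let $r=\min(R_C,r_1)$. Then $R_C\ge r\ge r_3$ and $R_A\ge s-r$.

- If $r\ge r_2$, the segment $P_1P_2$ contains $(s-r,\,r,\,D_0,\,\Delta_2)$.
- If $r<r_2$, then $r=R_C$, and the segment $P_2P_3$ contains $(s-r,\,r,\,D_0,\,r+\Delta_3-r_3)$.

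In both cases the first three coordinates are at most $R_A,R_C,D$, and the last is at least $\Delta$. This proves Theorem 1. $\blacksquare$

## 4. The companion theorems

This section proves the remaining three theorems of [1], with their original numbering. The converses use standard auxiliaries. Those for Theorem 2 are the Berger–Tung ones [13], and those for Theorems 3 and 4 are from [1]. The telescoping sum in (9) is a form of the Csiszár–Körner identity [14].

Given a code, let $Q$ be uniform on $\{1,\dots,n\}$ and independent of the sources. Put $(A,C,E)=(A_Q,C_Q,E_Q)$, which is independent of $Q$. For any family $(T_i)$ of auxiliaries, put $T=(Q,T_Q)$. We use two consequences of memorylessness.

**(a)** If $T_i$ is a function of $A_i$ and of source symbols at other times, then $T_i-A_i-(C_i,E_i)$, and hence $T-A-(C,E)$. The same holds with $A$ and $C$ exchanged.

**(b)** Given $A^{i-1}$, the pair $(C^{i-1},E^{i-1})$ is independent of $(J,\mathbf A,C_i^n,E_i^n)$.

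### 4.1 The outer bound

**Theorem 2.** *Every achievable nonnegative tuple is a limit of nonnegative tuples satisfying (1)–(6) for some $\hat A$ and some $U,V,W$ with $U-V-A-(C,E)$ and $W-C-(A,E)$. One may moreover take $U=V$.*

*Proof.* Let $U_i=V_i=(J,A^{i-1},C^{i-1})$ and $W_i=(K,A^{i-1},C^{i-1})$, and let $\hat A(V,W)=g_Q(J,K)$. The Markov chains hold by (a), and $\hat A$ has the same expected distortion as the code. By the chain rule,

$$
\begin{aligned}
H(J)&\ge I(J;\mathbf A\mathbf C|K)=nI(V;AC|W)\ge nI(V;A|W),\\
H(K)&\ge I(K;\mathbf A\mathbf C|J)=nI(W;AC|V)\ge nI(W;C|V),\\
H(JK)&\ge I(JK;\mathbf A\mathbf C)=nI(VW;AC).
\end{aligned}
$$

By the chain rule and (b),

$$H(\mathbf A|J,\mathbf E)\le\sum_iH(A_i|J,A^{i-1},E_i)=nH(A|VE).$$

When $U=V$, inequality (5) reads $\Delta\le H(A|VE)$, and (6) follows from (5) and (2). So $(R_A+\varepsilon,R_C+\varepsilon,D+\varepsilon,\max(\Delta-\varepsilon,0))$ satisfies (1)–(6). Let $\varepsilon\to0$. $\blacksquare$

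### 4.2 Uncoded side information

**Theorem 3.** *Suppose Bob observes $\mathbf C$ itself. The achievable nonnegative triples $(R_A,D,\Delta)$ form the closure of the set of nonnegative triples satisfying*

$$R_A\ge I(V;A|C),\qquad D\ge\mathbb E\,d(A,\hat A(V,C)),$$
$$\Delta\le H(A|VC)+I(A;C|U)-I(A;E|U)$$

*for some $U-V-A-(C,E)$ and some $\hat A$.*

*Proof.* For achievability, use the point $P_1$ with $W=C$, and let Bob run Charlie's encoder himself.

For the converse, let $U_i=(J,E^{i-1},C_{i+1}^n)$ and $V_i=(U_i,A^{i-1},C^{i-1})$. The Markov chain holds by (a). Bob's output $g_Q(J,\mathbf C)$ is a function of $(V,C)$, which we take as $\hat A$. The chain rule and (b) give $H(\mathbf A|J,\mathbf C)=nH(A|VC)$. Hence

$$H(J)\ge I(\mathbf A;J|\mathbf C)=nI(V;A|C).$$

Now replace $\mathbf C$ by $\mathbf E$ one letter at a time:

$$
\begin{aligned}
H(\mathbf A|J,\mathbf E)-H(\mathbf A|J,\mathbf C)
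&=\sum_i\big[H(\mathbf A|U_i,E_i)-H(\mathbf A|U_i,C_i)\big]\\
&=\sum_i\big[I(\mathbf A;C_i|U_i)-I(\mathbf A;E_i|U_i)\big]\\
&=n\big[I(A;C|U)-I(A;E|U)\big].
\end{aligned}\tag{9}
$$

The last step uses (a) with $T_i=(\mathbf A,U_i)$. So the equivocation rate of the code equals the stated bound on $\Delta$. Let $\varepsilon\to0$. $\blacksquare$

### 4.3 Lossless recovery of both sources

**Theorem 4.** *Replace the distortion condition by the requirement that Bob recover $(\mathbf A,\mathbf C)$ with error probability at most $\varepsilon$. The achievable nonnegative triples $(R_A,R_C,\Delta)$ form the closure of the set of nonnegative triples satisfying*

$$R_A\ge H(A|C),\qquad R_C\ge H(C|U),\qquad R_A+R_C\ge H(AC),$$
$$\Delta\le I(A;C|U)-I(A;E|U)$$

*for some $U-A-(C,E)$.*

*Proof.* For achievability, take $V=A$ and $W=C$ in Section 3. The four inequalities become $R_A\ge s-r_1$, $R_C\ge r_2$, $R_A+R_C\ge s$ and $\Delta\le\Delta_2$. So the first case of Step 4 applies. Both codes being time-shared recover $(\mathbf V,\mathbf W)=(\mathbf A,\mathbf C)$ with vanishing error probability.

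For the converse, let $\varepsilon\le1/2$. Fano's inequality gives $H(\mathbf A\mathbf C|JK)\le n\varepsilon'$, where $\varepsilon'=h_2(\varepsilon)+\varepsilon\log(|\mathcal A||\mathcal C|)$ and $h_2$ is the binary entropy. In particular $H(\mathbf A|J,\mathbf C)\le n\varepsilon'$. With $U_i$ as in Theorem 3,

$$
\begin{aligned}
H(J)&\ge nH(A|C)-n\varepsilon',\\
H(K)&\ge H(\mathbf C|J)-n\varepsilon'=\sum_iH(C_i|J,C_{i+1}^n)-n\varepsilon'\ge nH(C|U)-n\varepsilon',\\
H(JK)&\ge nH(AC)-n\varepsilon'.
\end{aligned}
$$

By (9), $\Delta-\varepsilon-\varepsilon'\le I(A;C|U)-I(A;E|U)$. If $\Delta>0$, let $\varepsilon\to0$. If $\Delta=0$, first replace $U$ by $A$, which does not increase $H(C|U)$ and makes the bound on $\Delta$ zero. $\blacksquare$
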